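\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\setminus}{\smallsetminus}

\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Ha{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\Pro{\mathbb{P}}
\def\calC{\mathcal{C}}
\def\calG{\mathcal{G}}
\def\calI{\mathcal{I}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\calT{\mathcal{T}}
\def\calU{\mathcal{U}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
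\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{The continuous preservers of non-singular differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m\geq n\geq r\geq 2$. We study the continuous maps of real, complex or quaternionic $m\times n$ matrices for which
$\rk(A-B)\geq r$ implies $\rk(f(A)-f(B))\geq r$. We assume neither linearity, injectivity, surjectivity nor the converse implication,
and the domain may be any connected open set. Such a map is either a linear fractional isometry of the rank distance, or it locally collapses
onto a continuous maximum rank distance code. We find all the parameters for which the second case occurs.
For square matrices and invertible differences, these are the real sizes $2$, $4$, $8$ and the complex size $2$.
\end{abstract}

\section{Introduction}

Throughout, $\D$ is one of $\R$, $\C$, $\Ha$, and $d:=\dim_\R\D$. Scalars act on the right of vectors. We fix integers $m\geq n\geq r\geq 2$ and put
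$$k:=n-r+1,\qquad \calM:=\Mat_{m,n}(\D),\qquad E:=\D^n\times\D^m .$$
Thus $1\leq k\leq n-1$. The conjugate transpose of $A$ is $A^*$, and $A^\sigma$ is obtained by applying to each entry an automorphism $\sigma$ of the $\R$-algebra $\D$.

We write $G_j(V)$ for the Grassmannian of $j$-dimensional subspaces of $V$, and $\Pro(V):=G_1(V)$. On $\calG:=G_n(E)$ we use the distance
$\dist(x,y):=n-\dim(x\cap y)$, but topological terms always refer to the manifold topology.
Identifying a matrix $A$ with its graph $\Gamma(A)$ makes $\calM$ an open subset of $\calG$, on which $\dist(A,B)=\rk(A-B)$.

A transformation of $\calG$ is called \textbf{standard} if it is induced by a $\sigma$-semilinear bijection of $E$, with $\sigma$ as above,
or if $m=n$ and it is the composite of such a transformation with $x\mapsto x^\perp$.
The standard transformations form a transitive group of real analytic isometries. When $m=n$, one of them extends $A\mapsto A^*$.

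\vskip 3mm
\noindent Dieudonn\'e \cite{Dieudonne} determined the linear bijections of a matrix algebra that send invertible matrices to invertible matrices.
Each of his two hypotheses, bijectivity and linearity, has since been removed separately.

\begin{theo}[\cite{dSP}, \cite{HS}]\label{known}
Let $K$ be a field, and $f:\Mat_n(K)\to\Mat_n(K)$ a map.
\begin{enumerate}[(i)]
\item If $f$ is linear, non-bijective and preserves invertibility, then $f(X)=\alpha(Xv)$ or $f(X)=\alpha(X^tv)$, where $v\in K^n\setminus\{0\}$ and $\alpha:K^n\to\Mat_n(K)$
is a linear map sending non-zero vectors to invertible matrices. For $K=\R$ this forces $n\in\{2,4,8\}$.
\item If $|K|\geq 3$, $f$ is bijective, and $A-B$ is invertible exactly when $f(A)-f(B)$ is, then $f(X)=PX^\tau Q+R$ or $f(X)=P(X^\tau)^tQ+R$,
with $P,Q$ invertible and $\tau$ an automorphism of $K$.
\end{enumerate}
\end{theo}

\noindent Statement (i) is due to de Seguins Pazzis, and (ii) to Havlicek and \v{S}emrl. There are analogues of (ii) for Grassmannians \cite{BH}
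and for pairs at bounded distance \cite{LimTan}. They also require surjectivity and preservation in both directions, and use these to reach
the theorems of Hua and Chow on adjacency preservers \cite{Wan}. Those hypotheses have been removed from Hua's theorem itself \cite{Semrl,dSPS}.
This does not help here, because a map that preserves invertible differences in one direction need not preserve adjacency.

Our purpose is to drop linearity, bijectivity and the converse implication all at once. The following examples show what has to be allowed for.

\begin{ex}
Identify $\R^2$ with $\C$, and let $\beta:\C\to\C$ satisfy $|\beta(z)-\beta(z')|<|z-z'|$ for $z\neq z'$.
Let $F(z)\in\Mat_2(\R)$ be the matrix of $w\mapsto zw+\beta(z)\overline{w}$. Then
$$\det(F(z)-F(z'))=|z-z'|^2-|\beta(z)-\beta(z')|^2 .$$
Hence, for $v\neq 0$, the map $X\mapsto F(Xv)$ preserves invertible differences. It may well be nowhere differentiable in some directions or have a non-linear range.
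\end{ex}

\begin{ex}
On $\Mat_2(\C)$, the map
$\begin{bmatrix} a & c\\ b & e\end{bmatrix}\mapsto\begin{bmatrix} a & -\overline{b}\\ b & \overline{a}\end{bmatrix}$
preserves invertible differences. It has no $\C$-linear counterpart.
\end{ex}

\begin{ex}
Every injection of the set $\Mat_n(\D)$ into the line $\R I_n$ preserves invertible differences. Some regularity assumption is therefore unavoidable.
\end{ex}

\noindent Continuity turns out to be enough. Here is the simplest case of our result.

\begin{theo}\label{square}
Let $f:\Mat_n(\D)\to\Mat_n(\D)$ be continuous, with $n\geq2$, and assume that $f(A)-f(B)$ is invertible whenever $A-B$ is. Then one of the following holds:
\begin{enumerate}[(i)]
\item $f(X)=PX^\sigma Q+R$ or $f(X)=P(X^*)^\sigma Q+R$, with $P,Q\in\GL_n(\D)$;
\item $(\D,n)$ is one of $(\R,2)$, $(\R,4)$, $(\R,8)$, $(\C,2)$, and $f(X)=F(Xv)$ or $f(X)=F(X^*v)$, where $v\in\D^n\setminus\{0\}$ and
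$F:\D^n\to\Mat_n(\D)$ is a continuous map such that $F(a)-F(b)$ is invertible for all $a\neq b$.
\end{enumerate}
\end{theo}

\noindent The general statement is local, and covers all formats and all thresholds $r$. It requires three definitions.

\begin{Def}
An \textbf{$r$-preserver} is a continuous map $f:\Omega\to\calG$, defined on a non-empty open subset $\Omega$ of $\calG$, such that
$$\forall x,y\in\Omega,\qquad \dist(x,y)\geq r\ \Longrightarrow\ \dist(f(x),f(y))\geq r .$$
\end{Def}

\begin{Def}
A \textbf{flat of kernel type} is a set $\{x\in\calG : W\subset x\}$ with $W\in G_k(E)$.
When $m=n$, a \textbf{flat of image type} is a set $\{x\in\calG : x\subset Y\}$ with $Y\in G_{2n-k}(E)$.
A map $f$ \textbf{collapses} on an open set $U$ if every fibre of $f_{|U}$ is the intersection of $U$ with a flat, and any two distinct values of $f_{|U}$ are at distance at least $r$.
\end{Def}

\noindent Fibres are always understood to be non-empty. The flats that meet $\calM$ cut out on it the affine subspaces $A+\calL_V$ and, if $m=n$, $A+\calL^H$, where
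$$\calL_V:=\{X : V\subset\Ker X\},\qquad \calL^H:=\{X : \im X\subset H\},$$
with $V\in G_k(\D^n)$ and $H\in G_{r-1}(\D^m)$. We call these affine subspaces flats too. Their real dimension is $dm(r-1)$.

\begin{Def}
Write $m=2^{4a+b}c$ with $c$ odd and $0\leq b\leq3$, and let $\rho(m):=8a+2^b$ be the Radon--Hurwitz number. The parameters $(\D,m,n,r)$ are \textbf{exceptional} if
\begin{itemize}
\item either $\D=\R$, $r\in\{2,n\}$ and $n\leq\rho(m)$;
\item or $\D=\C$, $n=r=2$ and $m$ is even.
\end{itemize}
\end{Def}

\begin{theo}[Main theorem]\label{main}
Let $f:\Omega\to\calG$ be an $r$-preserver, with $\Omega$ connected. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $f$ is the restriction of a standard transformation;
\item every point $x\in\Omega$ has a neighbourhood on which $f$ collapses, and the corresponding flat through $x$ depends continuously on $x$.
\end{enumerate}
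In case (ii), if $\Omega$ is a convex subset of $\calM$ and $f(\Omega)\subset\calM$, then $f$ collapses on the whole of $\Omega$.

Maps of type (ii) exist if and only if the parameters are exceptional, and there is then an $\R$-linear one from $\calM$ to $\calM$.
\end{theo}

\noindent For all other parameters, then, a continuous map defined on an arbitrarily small ball, and keeping distant matrices distant, is automatically linear fractional.
We do not classify the ranges that arise in case (ii); the linear ones already include all real division algebras of dimension $2$, $4$ and $8$.

As in \cite{Dieudonne} and \cite{dSP}, we look at the fibres of $X\mapsto f(X)v$. For linear maps, the rank theorem makes these fibres large and Dieudonn\'e's theorem then identifies them.
Here the Leray spectral sequence will play the first role, and a non-linear form of Flanders's theorem the second. We proceed in three stages:
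\begin{itemize}
\item Section \ref{consequences} derives from Theorem \ref{main} the global results on matrices and Grassmannians, Theorem \ref{square} among them;
\item Section \ref{proof} establishes the alternative between (i) and (ii);
\item Section \ref{link} decides when (ii) can occur, by means of characteristic classes and Adams's work on vector fields on spheres.
\end{itemize}

\section{Consequences of the main theorem}\label{consequences}

In this section Theorem \ref{main} is taken for granted.

\begin{cor}\label{matrices}
Let $f:\calM\to\calM$ be an $r$-preserver. Then one of the following holds:
\begin{enumerate}[(i)]
\item there are $P\in\GL_m(\D)$, $Q\in\GL_n(\D)$, $R\in\calM$ and $\sigma$ such that $f(X)=PX^\sigma Q+R$, or $m=n$ and $f(X)=P(X^*)^\sigma Q+R$;
\item the parameters are exceptional and $f$ collapses on $\calM$.
\end{enumerate}
If $r=n$ in case (ii), then $f(X)=F(Xv)$, or $m=n$ and $f(X)=F(X^*v)$, where $v\neq0$ and $F:\D^m\to\calM$ is continuous with $\rk(F(a)-F(b))=n$ for all $a\neq b$.
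\end{cor}

\begin{proof}
Suppose first that $f$ is standard. Replacing $f$ by $X\mapsto f(X^*)$ if necessary, we may assume that it is induced by a $\sigma$-semilinear bijection $u$.
The elements of $\calM$ are the complements of $E_\infty:=\{0\}\times\D^m$, so every complement of $u(E_\infty)$ is a complement of $E_\infty$.
A vector of $E_\infty\setminus u(E_\infty)$ would lie in some complement of $u(E_\infty)$. Hence $u(E_\infty)=E_\infty$.
We can therefore write $u(x,y)=(Sx^\sigma,Tx^\sigma+Py^\sigma)$, which gives $f(X)=(PX^\sigma+T)S^{-1}$.

Otherwise the parameters are exceptional and $f$ collapses on $\calM$. Assume $r=n$, that is $k=1$. By continuity all the fibres have the same type,
and after the same replacement as above we may take it to be the kernel type.
If $V\neq V'$ are one-dimensional, then $A+\calL_V$ and $A'+\calL_{V'}$ always meet, since a linear map can be prescribed freely on two independent vectors.
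The fibres thus have a common direction $\calL_{v\D}$. It remains to put $F(a):=f(a\eta)$, where $\eta$ is a row with $\eta v=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Take $m=n=r$ in Corollary \ref{matrices}, and note that for $n\geq2$ the inequality $n\leq\rho(n)$ holds only for $n\in\{2,4,8\}$.
\end{proof}

\noindent On the whole Grassmannian there are no exceptions.

\begin{cor}
Every $r$-preserver $f:\calG\to\calG$ is standard. In particular, for $n\geq2$, every continuous self-map of $G_n(\D^{2n})$ that sends complementary subspaces to complementary subspaces is standard.
\end{cor}

\begin{proof}
Assume that we are in case (ii). The flats all have the same type, and composing $f$ on the right with $x\mapsto x^\perp$ if needed, we may assume that the flat through $x$ is $\{y : W(x)\subset y\}$.
The spaces $W(x)\subset x$ form a subbundle of rank $k$ of the tautological bundle $S$, with $0<k<n$. The Stiefel--Whitney class $w_{dn}(S)$ is then a product of two classes of positive degree.
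However, $H^*(\calG;\Z/2)$ is generated by $w_d(S),w_{2d}(S),\dots,w_{dn}(S)$, with no relation in degree at most $dm$. Since $m\geq n$, this is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{proof}

In this section we prove everything in Theorem \ref{main} except its last sentence.

\subsection{Reduction to a convex set of matrices}

\begin{prop}\label{local}
Let $\Omega$ be a convex open subset of $\calM$, and $f:\Omega\to\calM$ an $r$-preserver.
Then either $f$ collapses on $\Omega$, with the flat through $A$ depending continuously on $A$,
or $f$ agrees with a standard transformation near each point of $\Omega$.
\end{prop}

Let us see why this suffices. Composition with a standard transformation, on either side, affects neither the hypothesis nor the two alternatives of Theorem \ref{main}.
Given any $r$-preserver $f$ and any point $x$ of its domain, we may thus assume that $x$ and $f(x)$ lie in $\calM$, and apply the proposition to a small ball around $x$.

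The points near which $f$ is standard, and those near which it collapses, therefore form two open sets that cover the domain. These sets are disjoint, because flats have positive dimension.
If the domain is connected, one of them is empty. Finally, two standard transformations that agree on a non-empty open set are equal, by analyticity.
So a locally standard map on a connected open set is standard.

\subsection{A non-linear form of Flanders's theorem}

We use the following result, due to Flanders \cite{Flanders} for fields. The version for real subspaces of complex or quaternionic matrices is a case of \cite[Theorem 2]{dSPFlanders}.

\begin{theo}[Flanders's theorem]\label{flanders}
Let $\calT$ be an $\R$-linear subspace of $\calM$ whose elements all have rank at most $r-1$. Then $\dim_\R\calT\leq dm(r-1)$.
In case of equality, $\calT=\calL_V$ for some $V\in G_k(\D^n)$, or $m=n$ and $\calT=\calL^H$ for some $H\in G_{r-1}(\D^m)$.
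\end{theo}

\noindent Call a subset $Z$ of $\calM$ \textbf{narrow} if $\rk(A-B)\leq r-1$ for all $A,B\in Z$. We write $\overline{Z}$ for the Zariski closure of $Z$ in the real vector space $\calM$.

\begin{lemme}\label{narrow}
If $Z$ is narrow, then $\dim\overline{Z}\leq dm(r-1)$. In case of equality, $Z$ is contained in a flat.
\end{lemme}

\begin{proof}
A matrix has rank at most $r-1$ exactly when the underlying $\R$-linear map has rank at most $d(r-1)$. This is a real algebraic condition.
Passing to the closure in one variable and then in the other, we see that $\overline{Z}$ is narrow.

The algebraic set $\overline{Z}$ is a finite union of smooth submanifolds of $\calM$. Let $Y$ be one of greatest dimension.
A vector of the tangent space $T_AY$ is a limit of real multiples of differences of points of $Y$, so it has rank at most $r-1$. Theorem \ref{flanders} gives the inequality.

Assume that equality holds, so that each $T_AY$ is of the form $\calL_V$ or $\calL^H$. Fix $B\in Z$. Since the rank is lower semicontinuous and bounded,
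the points $A$ near which $\rk(A-B)$ is constant on $Y$ are dense in $Y$. Take such a point and put $C:=A-B$.
The tangent space at $C$ to the manifold of matrices of rank $\rk C$ is $\{X : X(\Ker C)\subset\im C\}$. Hence
$$\forall X\in T_AY,\qquad X(\Ker C)\subset\im C .$$
Note that $\dim\Ker C\geq k$ and $\dim\im C\leq r-1<m$.
\begin{itemize}
\item Suppose $T_AY=\calL_V$. A vector outside $V$ can be sent anywhere by an element of $\calL_V$, so $\Ker C\subset V$. Comparing dimensions, $\Ker C=V$.
\item Suppose $T_AY=\calL^H$. A non-zero vector of $\Ker C$ can be sent anywhere in $H$, so $H\subset\im C$. Comparing dimensions, $\im C=H$.
\end{itemize}
In both cases $B\in A+T_AY$. By continuity of the tangent space, this holds for every $A\in Y$.
As $B$ was arbitrary, $Z$ lies in the flat $A+T_AY$, for any $A\in Y$.
\end{proof}

\subsection{Continuous maps with narrow fibres}

We use sheaf cohomology with compact supports and with coefficients in $\Z/2$, for which we refer to \cite{Iversen}. The following standard facts will be needed.
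\begin{enumerate}[(a)]
\item A continuous map $g:U\to U'$ between locally compact Hausdorff spaces has a Leray spectral sequence
$H^p_c(U';R^qg_!\,\Z/2)\Rightarrow H_c^{p+q}(U)$. The stalk of $R^qg_!\,\Z/2$ at $y$ is $H^q_c(g^{-1}(y))$.
\item On a locally closed subset of a real algebraic set of dimension $e$, the groups $H^q_c$ vanish for $q>e$, with coefficients in any sheaf.
\item If $U$ is a non-empty open subset of $\R^e$, then $H^e_c(U)\neq0$ and $H^e_c(U)\to H^e_c(\R^e)$ is onto. By the long exact sequence, $H^e_c(\Phi)=0$ for every proper closed subset $\Phi$ of $\R^e$.
\end{enumerate}

\begin{lemme}\label{fibres}
Let $\Omega$ be a convex open subset of $\calM$, and $g:\Omega\to\R^{dmk}$ a continuous map whose fibres are all narrow.
Then every fibre of $g$ is the intersection of $\Omega$ with a flat.
\end{lemme}

\begin{proof}
If $g$ is constant on $\Omega\cap\Lambda\neq\emptyset$ for some flat $\Lambda$, then $\Omega\cap\Lambda$ is a whole fibre.
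Indeed, Lemma \ref{narrow} puts the fibre that contains it inside a flat, and this flat can only be $\Lambda$.

Let $\Sigma$ be the union of the fibres of this form. We first show that $\Sigma$ is closed in $\Omega$.
Let $A_i\to A\in\Omega$, with $g$ constant on $\Omega\cap(A_i+\calL_i)$. The directions of flats form a compact set, so we may assume that $\calL_i\to\calL$.
Every $B\in\Omega\cap(A+\calL)$ is the limit of points $B_i\in A_i+\calL_i$, and these eventually lie in $\Omega$. Hence $g(B)=g(A)$, and $A\in\Sigma$.

Suppose that the open set $U:=\Omega\setminus\Sigma$ is non-empty. It is a union of fibres, and $H_c^{dmn}(U)\neq0$.
In the spectral sequence of $g_{|U}$, the terms with $p>dmk$ vanish. So there are a fibre $\Phi\subset U$ and an integer
$$q\geq dmn-dmk=dm(r-1)$$
such that $H^q_c(\Phi)\neq0$. By (b) we have $\dim\overline{\Phi}\geq q$. Lemma \ref{narrow} now shows that $q=dm(r-1)$ and that $\Phi$ lies in a flat $\Lambda$.
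Then $\Phi$ is closed in the convex set $\Omega\cap\Lambda$, which is homeomorphic to $\R^q$. By (c), $\Phi=\Omega\cap\Lambda$. This means that $\Phi\subset\Sigma$, a contradiction.
\end{proof}

\subsection{The two cases}\label{twocases}

Let $f$ and $\Omega$ be as in Proposition \ref{local}. For $V\in G_k(\D^n)$, consider
$$g_V:\Omega\longrightarrow\Hom(V,\D^m)\simeq\R^{dmk},\qquad X\longmapsto f(X)_{|V}.$$
If $g_V(A)=g_V(B)$, then $\rk(f(A)-f(B))\leq n-k=r-1$, and hence $\rk(A-B)\leq r-1$.
Lemma \ref{fibres} applies: the fibre of $g_V$ through $A$ is $\Omega\cap(A+\calL(A,V))$ for a unique direction of flats $\calL(A,V)$.

The direction $\calL(A,V)$ depends continuously on $(A,V)$. Indeed, suppose that $(A_i,V_i)\to(A,V)$ and $\calL(A_i,V_i)\to\calL$.
The limit argument used for Lemma \ref{fibres} shows that $g_V$ is constant on $\Omega\cap(A+\calL)$, so $\calL=\calL(A,V)$. Continuity follows by compactness.

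The two types of directions form disjoint compact sets, and $\Omega\times G_k(\D^n)$ is connected. Only one type therefore occurs.
Replacing $f$ by $X\mapsto f(X^*)$ if necessary, we may assume that it is the kernel type.
We obtain maps $\delta_A:G_k(\D^n)\to G_k(\D^n)$, with $\delta_A(V)$ continuous in $(A,V)$, such that for all $A,B\in\Omega$,
\begin{equation}\label{key}
V\subset\Ker(f(B)-f(A))\iff\delta_A(V)\subset\Ker(B-A).
\end{equation}
Fix $A$. Since $m\geq n$ and $\Omega$ is open, every subspace $K$ of $\D^n$ equals $\Ker(B-A)$ for some $B\in\Omega$. Thus there is a subspace $K'$ of $\D^n$ such that
\begin{equation}\label{preimage}
\delta_A^{-1}\bigl(G_k(K)\bigr)=G_k(K').
\end{equation}

\begin{lemme}\label{delta}
Either all the maps $\delta_A$ are constant, or they are all homeomorphisms.
\end{lemme}

\begin{proof}
Fix $A$, and suppose that $\delta:=\delta_A$ is neither injective nor constant. Let $W$ be a value that it takes twice.
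In the notation of \eqref{preimage}, we have $\dim W'\geq k+1$.
If $H$ is a hyperplane of $\D^n$ that does not contain $W$, then $G_k(W')$ and $G_k(H')$ are disjoint. So $\dim(W'\cap H')\leq k-1$, and therefore $\dim H'\leq n-2$.

Let $\calI$ be the set of pairs $(V,H)$, with $V\in G_k(\D^n)$ and $H$ a hyperplane containing $\delta(V)$.
It is a bundle of projective spaces over $G_k(\D^n)$, hence a topological manifold, of dimension $dk(n-k)+d(n-k-1)$.
The condition $W\not\subset H$ defines an open subset of $\calI$, which is non-empty because $\delta$ is not constant. Choose a closed ball in this subset.

On that ball, the projection $(V,H)\mapsto H$ has values in a manifold of dimension $d(n-1)$. Its fibres embed in the sets $G_k(H')$, so their dimension is at most $dk(n-2-k)$.
For a continuous map between compact metric spaces, the dimension of the source is at most that of the target plus the greatest dimension of a fibre \cite[Theorem VI 7]{HW}. Therefore
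$$k(n-k)+(n-k-1)\leq(n-1)+k(n-2-k),$$
which says that $k\leq0$. This is false.

Each $\delta_A$ is thus constant or injective. In the latter case it is a homeomorphism, by invariance of domain, since $G_k(\D^n)$ is a closed connected manifold.
The maps $\delta_A$ are all homotopic, and a homeomorphism of a closed manifold of positive dimension is not homotopic to a constant. The lemma follows.
\end{proof}

Assume first that each $\delta_A$ is constant, with value $W(A)$. If $B\in A+\calL_{W(A)}$, then \eqref{key} shows that $f(B)-f(A)$ vanishes on every $V$, so $f(B)=f(A)$.
Otherwise it vanishes on no $V$, so $\rk(f(B)-f(A))\geq n-k+1=r$. Hence $f$ collapses on $\Omega$, and we have the first alternative of Proposition \ref{local}.

\subsection{The injective case}

From now on the maps $\delta_A$ are homeomorphisms. By \eqref{key}, the Grassmannians $G_k(\Ker(f(B)-f(A)))$ and $G_k(\Ker(B-A))$ are homeomorphic.
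If one of the two kernels has dimension at least $k$, they must then have the same dimension.
In particular $f$ is injective, and $\rk(f(B)-f(A))=1$ if and only if $\rk(B-A)=1$. By invariance of domain, $f$ is a homeomorphism onto an open subset of $\calM$.

\vskip 2mm
\noindent\emph{Reduction to $r=n$.} Let $A$ and $B$ be within $\varepsilon$ of a point $A_0$ for the operator norm, and put $t:=\rk(B-A)$.
Let $P_0=0,P_1,\dots,P_t$ be the orthogonal projections onto the members of a complete flag of $\Ker(B-A)^\perp$.
The matrices $A+(B-A)P_i$ lead from $A$ to $B$ in $t$ steps of rank one, and stay within $3\varepsilon$ of $A_0$.
It follows that $f$ does not increase the rank distance near any given point of $\Omega$. The same argument applies to $f^{-1}$.

Each point of $\Omega$ is thus the centre of a ball on which $f$ preserves the rank distance. We replace $\Omega$ by such a ball.
Then $f$ is an injective $n$-preserver, and we can apply Section \ref{twocases} with $r=n$ and $k=1$.
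Possibly after composing $f$ once more with $X\mapsto X^*$, we get homeomorphisms $\delta_A$ of $\Pro(\D^n)$ that satisfy \eqref{key}.
By \eqref{preimage} and invariance of dimension, $\delta_A^{-1}$ maps projective lines onto projective lines.

\vskip 2mm
\noindent\emph{Passage to a map of points.} Write $[e]$ for the point of a projective space spanned by a vector $e$. The map
$$\pi:\Omega\times\Pro(\D^n)\longrightarrow\Pro(E),\qquad(A,[w])\longmapsto[(w,Aw)]$$
is a submersion, so its range $\calO$ is open and connected. Define $\theta:\calO\to\Pro(E)$ by
$$\theta[(w,Aw)]:=[(v,f(A)v)],\qquad\text{where } [v]=\delta_A^{-1}[w].$$
This is consistent. If $Aw=Bw$, then $f(A)v=f(B)v$ by \eqref{key}. So $A$ and $B$ lie in the same fibre of $g_{[v]}$, whence $\delta_B[v]=\delta_A[v]$.
The map $\theta$ is also injective: if $f(A)v=f(B)v$, then $\delta_A[v]=\delta_B[v]$ for the same reason, and $A$ and $B$ agree on this common subspace.

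The bijection $(A,[v])\mapsto(A,\delta_A[v])$ is continuous and proper, hence a homeomorphism. So $\theta\circ\pi$ is continuous, and therefore $\theta$ is. By construction,
\begin{equation}\label{graphs}
\theta\bigl(\Pro(\Gamma(A))\bigr)=\Pro\bigl(\Gamma(f(A))\bigr)\qquad\text{for all }A\in\Omega .
\end{equation}
Call a projective line \textbf{good} if it lies in $\Pro(\Gamma(A))$ for some $A\in\Omega$. The good lines cover $\calO$, and $\theta$ maps each of them onto a line.
They form an open set of lines, because a plane of $E$ close to a plane of $\Gamma(A)$ lies in the graph of a matrix close to $A$.

In view of \eqref{graphs}, the next lemma completes the proof of Proposition \ref{local}. It is a local fundamental theorem of projective geometry, of the kind proved by L\"owen \cite{Lowen} and Shiffman \cite{Shiffman}.
We include a proof of the exact form that we need.

\begin{lemme}
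The map $\theta$ is the restriction of a collineation $\Theta$ of $\Pro(E)$ induced by a $\sigma$-semilinear bijection, for some automorphism $\sigma$ of the $\R$-algebra $\D$.
\end{lemme}

\begin{proof}
Put $\ell:=m+n-1\geq3$. Take $\ell+1$ distinct points on a good line. They have disjoint open neighbourhoods $U_0,\dots,U_\ell$ in $\calO$ such that every line meeting two of these sets is good.
By invariance of domain, $\theta$ is an open embedding. We can therefore choose successively points $[e_i]\in U_i$, with images $[e'_i]$, so that $(e_i)$ and $(e_i')$ are both bases of $E$.
For $t=(t_1,\dots,t_\ell)$ in a small product of balls around $0$ in $\D^\ell$, write
$$\theta\Bigl[e_0+\sum_{i\geq1}e_it_i\Bigr]=\Bigl[e'_0+\sum_{i\geq1}e'_i\varphi_i(t)\Bigr].$$
When $t_j$ alone varies, the point moves on a good line through $[e_j]$, and its image moves on a line through $[e'_j]$.
Hence $\varphi_i$ is a function of $t_i$ alone. It is continuous and injective, and $\varphi_i(0)=0$.

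Let $i\geq2$, and let $\lambda\in\D$ be small. The point $[e_1+e_i\lambda]$ lies in $U_1$ and on the good line through $[e_1]$ and $[e_i]$.
Its image is thus $[e'_1+e'_i\lambda']$ for some $\lambda'$, which is non-zero when $\lambda$ is. The good lines through this point give
$$\varphi_i(t_i+\lambda\tau)-\varphi_i(t_i)=\lambda'\bigl(\varphi_1(t_1+\tau)-\varphi_1(t_1)\bigr)$$
for all small $t_1,t_i,\tau$. For a fixed $\lambda\neq0$, the two sides can depend neither on $t_1$ nor on $t_i$.
So $\varphi_1$ and $\varphi_i$ are additive near $0$. Being continuous, they agree near $0$ with injective $\R$-linear maps, for which we keep the same names.

Rescale the vectors $e'_j$ so that $\varphi_j(1)=1$ for all $j\geq1$. The above identity reads $\varphi_i(\lambda\tau)=\lambda'\varphi_1(\tau)$, and it now holds for all $\tau$.
Taking $\tau=1$ gives $\lambda'=\varphi_i(\lambda)$. By bilinearity, $\varphi_i(\lambda\tau)=\varphi_i(\lambda)\varphi_1(\tau)$ for all $\lambda,\tau\in\D$.
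Taking $\lambda=1$, we see that the $\varphi_j$ are all equal to one automorphism $\sigma$.
Near $[e_0]$, then, $\theta$ agrees with the collineation $\Theta$ induced by the $\sigma$-semilinear map that sends each $e_i$ to $e'_i$.

Let $\calU$ be the interior of the set on which $\theta=\Theta$. We claim that a good line through a point $p\in\calU$ is contained in $\calU$.
Let $q\neq p$ be on that line. Every $q'$ close to $q$ is the intersection of two good lines that meet $\calU$.
Each of these has the same image under $\theta$ and $\Theta$, so $\theta(q')=\Theta(q')$. This proves the claim.

Finally, let $p\in\calO$ be in the closure of $\calU$, and take $q\neq p$ on a good line through $p$. For $p'\in\calU$ close enough to $p$, the line through $p'$ and $q$ is good.
The claim gives $q\in\calU$, and then $p\in\calU$. Since $\calO$ is connected, $\calU=\calO$.
\end{proof}

\section{A link with vector fields on spheres}\label{link}

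It remains to decide for which parameters collapsing maps exist.

\begin{Def}
A \textbf{continuous maximum rank distance code}, or \textbf{code} for short, is a continuous map $F:\R^{dmk}\to\calM$ such that $\rk(F(a)-F(b))\geq r$ for all $a\neq b$.
\end{Def}

\noindent For $\D=\R$ and $m=n=r$, a linear code is the same thing as a division algebra structure on $\R^n$, with product $(a,x)\mapsto F(a)x$.
Codes and collapsing maps are related as follows.
\begin{itemize}
\item Let $f$ be of type (ii) in Theorem \ref{main}. After composing with standard transformations, we may assume that it collapses on a ball of $\calM$ centred at $A_0$, with values in $\calM$.
Let $\calT$ be a real complement of the direction of the flat through $A_0$, so that $\dim_\R\calT=dmk$. By continuity, $\calT$ is also a complement of the directions of the nearby flats.
So $f$ is injective on a small open ball of $A_0+\calT$, and its restriction to that ball is a code.
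\item Conversely, let $\calC$ be the range of an $\R$-linear code, and let $V\in G_k(\D^n)$. Then $\calM=\calC\oplus\calL_V$.
The projection onto $\calC$ along $\calL_V$ collapses on $\calM$. It is an $r$-preserver, since $\calL_V$ contains no matrix of rank at least $r$.
\end{itemize}
The last sentence of Theorem \ref{main} therefore follows from the next proposition.
Its case $\D=\R$, $r=n$ is essentially the theorem of Ovsienko and Tabachnikov \cite{OT} on fibrations by pairwise skew affine subspaces.

\begin{prop}
If a code exists, then the parameters are exceptional. For exceptional parameters, there is an $\R$-linear code.
\end{prop}

\begin{proof}
Let $F$ be a code. Put $G:=G_k(\D^n)$, let $S$ be the tautological bundle on $G$, and let $\xi:=\Hom_\D(S,\D^m)$.
As a real vector bundle, $\xi$ is the sum of $m$ copies of $S$, and its rank is $dmk$. The map
$$\Psi:G\times\R^{dmk}\longrightarrow\xi,\qquad(V,a)\longmapsto\bigl(F(a)-F(0)\bigr)_{|V}$$
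is continuous and commutes with the projections onto $G$. It is injective, since a matrix of rank at least $r$ vanishes on no element of $G$.
By invariance of domain it is an open embedding, and it sends $G\times\{0\}$ onto the zero section. We draw two conclusions.

First, restricting $\Psi$ to unit vectors $a$ and normalizing gives a map of sphere bundles that has degree $\pm1$ on each fibre. So $\xi$ is fibre homotopy trivial.

Second, homeomorphisms between smooth manifolds preserve the rational Pontryagin classes \cite{Novikov}. Pulling back by $\Psi$ and restricting to $G\times\{0\}$, we get
$p_1(TG)+m\,p_1(S)=p_1(TG)$. Hence $p_1(S)=0$ in rational cohomology.

For $1\leq j\leq k$ and $1\leq j'\leq n-k$, adding a fixed subspace embeds $G_j(\D^{j+j'})$ in $G$. The bundle $S$ restricts there to the sum of the tautological bundle and a trivial one.
Now the tautological bundle has a non-zero rational class $p_1$ on each of the following spaces:
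\begin{itemize}
\item on $G_1(\Ha^2)=S^4$, where $p_1$ is twice a generator;
\item on $G_1(\C^3)$ and $G_2(\C^3)$, where $p_1$ is a generator;
\item on $G_2(\R^4)$: its oriented double cover is the quadric surface in $\Pro(\C^4)$, on which the bundle becomes the complex tautological line bundle, and $p_1=c_1^2\neq0$.
\end{itemize}
This rules out $\D=\Ha$, then $\D=\C$ with $n\geq3$, and then $\D=\R$ with $2\leq k\leq n-2$. Two cases are left.

If $\D=\C$ and $n=2$, then $G=S^2$ and $w_2(S)\neq0$. Since $\xi$ is fibre homotopy trivial, $0=w_2(\xi)=m\,w_2(S)$. So $m$ is even.

If $\D=\R$ and $k\in\{1,n-1\}$, that is $r\in\{n,2\}$, then $G$ is the projective space $\Pro(\R^n)$, and $S$ is either the tautological line bundle $L$ or its orthogonal complement.
In both cases the sum of $m$ copies of $L$ is stably fibre homotopy trivial. By Adams's theorem (\cite{Adams1} and \cite[Example 6.3]{Adams2}),
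this happens exactly when $2^{\phi}$ divides $m$, where $\phi$ is the number of integers $i$ with $0<i<n$ and $i\equiv0,1,2,4\pmod 8$.
This condition is equivalent to $n\leq\rho(m)$. The parameters are thus exceptional.

Conversely, let $\D=\R$ and $n\leq\rho(m)$. By the Radon--Hurwitz theorem \cite{Radon}, there are $J_1,\dots,J_n\in\Mat_m(\R)$ whose non-trivial linear combinations are all invertible.
For $r=n$, the map $a\mapsto\begin{bmatrix}J_1a&\cdots&J_na\end{bmatrix}$ is a linear code. For $r=2$, consider the space
$$\calC:=\Bigl\{\begin{bmatrix}x_1&\cdots&x_n\end{bmatrix} : \ \sum_{i=1}^nJ_ix_i=0\Bigr\}.$$
Its dimension is $m(n-1)$. It contains no matrix of rank one, since the columns $x_i=v_iu$ of such a matrix would give $\bigl(\sum v_iJ_i\bigr)u=0$ with $u\neq0$ and $v\neq0$.
It is therefore the range of a linear code.

Finally, let $\D=\C$, $n=2$ and $m$ be even. Choose a conjugate-linear map $J$ of $\C^m$ with $J^2=-\mathrm{id}$.
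An equality $Ja=a\lambda$ gives $-a=a|\lambda|^2$, so $a=0$. Hence $a\mapsto\begin{bmatrix}a&Ja\end{bmatrix}$ is an $\R$-linear code.
\end{proof}

\end{document}
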